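\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\DR}{\mathscr D_R}
\newcommand{\Cl}{\mathcal C\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Enveloping algebras from quotient ring spectra}
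\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeanneret and W\"uthrich showed that the homology of a regular quotient of an even
$E_\infty$-ring spectrum, whose coefficients form a domain, is a Clifford algebra. We
determine this algebra over an arbitrary $E_2$-ring spectrum, and for a larger class of
ideals. It is a twisted enveloping algebra of the conormal module, with relations given
by the Browder bracket and the first power operation. We also prove a converse: over an
even ring spectrum with Noetherian coefficients, this description is valid for all
coefficient theories precisely when the ideal is locally generated by a regular sequence.
Without a finiteness condition, no algebraic criterion exists.
\end{abstract}

\maketitle

\section{Introduction}

Many cohomology theories are built by killing an ideal in the homotopy of a structured
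ring spectrum $R$. Since \cite{ekmm} and \cite{str}, such quotients have been studied as
$R$-rings, that is, as monoids in the homotopy category $\DR$ of $R$-modules. A basic
invariant of two $R$-rings $k$ and $F$ is the homology algebra
$k^R_*(F)=\pi_*(k\wedge_R F)$. It is the input for Adams spectral sequences \cite{bl}, for
$A_\infty$ obstruction theory and for topological Hochschild homology \cite{ang}.

Suppose that $R$ is an even $E_\infty$-ring and that $F_*=R_*/I$, where $I$ is generated by
a regular sequence. Then $F_*^R(F^\op)$ is an exterior algebra \cite{laz,ang}. Jeanneret and
W\"uthrich \cite[Theorem 3.1]{jw} treated all \emph{admissible pairs}, which consist of two
quotient rings and a unital map $F\to k$. Assuming that $R_*$ is a domain, they constructed
an algebra map
\begin{equation}\label{jwmap}
\Cl(k_*\otimes_{F_*}I/I^2[1],q)\lra k_*^R(F)
\end{equation}
from a Clifford algebra, and proved that it is bijective when $I$ is generated by a
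regular sequence. This is the basis of their classification of products \cite{jw2}.
Clifford algebras also appear in the work of Hopkins and Lurie on quotients of Lubin--Tate
spectra \cite{hl}.

This article has two aims. The first is to remove the hypotheses on $R$. We only ask that
$R$ be an $E_2$-ring, which is exactly the structure needed for a smash product of
$R$-modules with unit $R$. The second is to determine the ideals for which the theorem
holds.

\smallskip

Let $k$ and $F$ be arbitrary $R$-rings, and let $J$ and $I$ be the kernels of $R_*\to k_*$
and $R_*\to F_*$. Although $\DR$ has no switch map, $\pi_*(k\wedge_R F)$ carries a natural
product. We denote the resulting ring by $A(k,F)$. For commutative $R$ it is
$k_*^R(F^\op)$. It receives a map from $T=k_*\otimes_{R_*}F_*^\op$, and every $x\in I\cap J$
gives a class $a_x$ of degree $|x|+1$, well defined modulo the image of $T$.

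We call the pair $(k,F)$ \emph{clean} if $\Tor^{R_*}(k_*,F_*)$ is freely generated over $T$
by $(I\cap J)/IJ$, in the sense of Definition \ref{defclean}. This is a purely algebraic
condition. It holds if $F_*=R_*/I$ and $Ik_*=0$, provided that $I$ is locally generated by
regular sequences or, more generally, is quasi-regular. It also holds for many pairs in
which neither ideal contains the other. Write $\{-,-\}$ for the Browder bracket on $R_*$
and $Q$ for the power operation with $|Qx|=2|x|+1$.

\begin{thm*}
Let $R$ be any $E_2$-ring and let $k$ and $F$ be $R$-rings. For $x,y\in I\cap J$ and
$r\in R_*$ we have
\[
[a_x,r]=\pm\{x,r\},\qquad [a_x,a_y]\equiv a_{\{x,y\}},\qquad a_x^2\equiv a_{Qx}.
\]
The congruences are modulo the image of $T$, and the last one applies if $|x|$ is even or
if $2=0$ in $R_*$. These relations define a twisted enveloping algebra $U(k,F)$ and a
natural ring homomorphism
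\[
\Phi\colon U(k,F)\lra A(k,F).
\]
If the pair is clean, then $\Phi$ is an isomorphism.
\end{thm*}

For quotients of an even ring the operations vanish and $U(k,F)$ is a Clifford algebra, so
the theorem contains that of \cite{jw}. In general the Clifford description is false,
even for a regular quotient of an $E_\infty$-ring whose coefficients form a domain. Our
second result is a converse.

\begin{thm*}
Let $R$ be an even $E_2$-ring such that $R_*$ is Noetherian, or such that $R$ is
connective and of finite type. For a quotient ring $F=R/I$, the following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is locally generated by a regular sequence;
\item[(b)] $\Phi$ is an isomorphism for every $R$-ring $k$ with $Ik_*=0$;
\item[(c)] $\Phi$ is an isomorphism for $k=F$, and $I/I^2$ is flat over $F_*$.
\end{enumerate}
\end{thm*}

Flatness cannot be omitted from (c). Some finiteness condition on $R$ is needed as well,
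whatever algebraic condition is put in place of (a):

\begin{prop*}
There are two even connective $E_\infty$-rings with the same coefficient ring, and quotient
rings of them by the same ideal, such that \textup{(b)} and \textup{(c)} hold for the first
and fail for the second.
\end{prop*}

Several ingredients have precedents. Over a field of characteristic zero, Safronov
\cite{saf} constructed a product on the derived tensor product of two brace modules over a
brace algebra, as a quantum version of the coisotropic intersections of \cite{bg}.
Hablicsek \cite{hab} computed such products over Hochschild cochains. That homology
suspension takes brackets to commutators goes back to Browder \cite{bro}; see \cite{ni} for
the bar spectral sequence. The point of Section \ref{relations} is to prove such formulas
for products that are given only up to homotopy, and without a ground field. The algebras
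$U(k,F)$ are modelled on those of Sridharan \cite{sri} and Rinehart \cite{rin}. A spectral
sequence approach to \eqref{jwmap} is indicated in a remark in \cite[\S3.1]{jw}.

\smallskip

The article is organized as follows. Section \ref{relations} constructs the product and
proves the commutation relations. Section \ref{homology} identifies the homology algebra of
a clean pair. Section \ref{converse} contains the converse and the counterexamples, and
Section \ref{examples} gives some computations.

\subsection{Notation and conventions}
Throughout, $R$ is an $E_2$-ring. We use the following form of
\cite[Proposition 7.1.2.6]{ha}: passing to modules identifies $E_2$-rings with those
presentably monoidal stable $\infty$-categories whose unit is a compact generator. We write
$\wedge$ for $\wedge_R$. Morphisms in $\DR$ may have any degree, and
\[
(f\wedge g)(f'\wedge g')=(-1)^{|g||f'|}ff'\wedge gg'.
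\]
Elements of $M_*=\pi_*M$ are viewed as morphisms $R\to M$, so that $R_*$ acts by
precomposition. The ring $R_*$ is graded commutative, and its image in $k_*$ is central for
every $R$-ring $k$. Units and products are denoted by $\eta$ and $\mu$. We call $F$ a
\emph{quotient ring}, and write $F=R/I$, if $\eta$ induces $R_*/I\cong F_*$. For $x\in R_d$
we have the cofibre sequence
\[
\Sigma^dR\xrightarrow{x}R\xrightarrow{\eta}R/x\xrightarrow{\beta}\Sigma^{d+1}R.
\]

Elements and ideals are homogeneous, and $[a,b]=ab-(-1)^{|a||b|}ba$. An element $x\in R_*$
has \emph{even type} if $|x|$ is even or if $2=0$ in $R_*$. Every non-zero divisor has even
type. Regular sequences, finite or infinite, are understood to consist of elements of even
type. The symbol $[1]$ raises degrees by one, and $h\in\pi_1\Sph$ is the Hopf map.

\section{The commutation relations}\label{relations}

In this section and the next, $k$ and $F$ are arbitrary $R$-rings. We put
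\[
J=\ker(R_*\to k_*),\quad I=\ker(R_*\to F_*),\quad N=I\cap J,\quad V=(N/IJ)[1].
\]

\subsection{The product}
For $a\in(M\wedge M')_*$ and $b\in(Y\wedge Y')_*$, define
\begin{equation}\label{star}
a*b=(-1)^{|a||b|}(1_M\wedge b\wedge 1_{M'})\circ a\ \in\ (M\wedge Y\wedge Y'\wedge M')_*.
\end{equation}
This pairing is natural and associative. Hence $ab=(\mu_k\wedge\mu_F)(a*b)$ makes
\[
A=A(k,F)=(k\wedge F)_*
\]
into a graded ring. The rule $c\otimes f\mapsto c\wedge f$ is a ring homomorphism from
$T=k_*\otimes_{R_*}F_*^\op$ to $A$. We denote its image by $\bar T$. Left multiplication by
$R_*$ is the usual module structure on $A$. Right multiplication may be different.

\begin{rem}\label{compare}
If $R$ is an $E_3$-ring, then $\DR$ has a braiding $\tau$. By its naturality,
$a*b=(1_k\wedge\tau_{F,k\wedge F})(a\wedge b)$ for $a,b\in A$. So $A(k,F)$ is the usual
homology algebra $k_*^R(F^\op)$, where $F^\op$ has the product $\mu_F\tau$. Since every
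$R$-ring is of the form $F^\op$, all the usual homology algebras arise in this way.
\end{rem}

\subsection{The characteristic homomorphism}
A \emph{unital module} is a module $M$ with a map $R\to M$, whose cofibre we denote by
$\bar M$. For two unital modules there is a cofibre sequence
\begin{equation}\label{rho}
M\cup_RM'\xrightarrow{\rho}M\wedge M'\lra\bar M\wedge\bar M',
\end{equation}
where the first term is the homotopy pushout. There is also an exact sequence
\[
M_{d+1}\oplus M'_{d+1}\lra(M\cup_RM')_{d+1}\xrightarrow{\partial}R_d\lra M_d\oplus M'_d.
\]
If $x\in R_d$ maps to zero in $M_*$ and in $M'_*$, put
\[
\sigma(x)=\rho_*\partial^{-1}(x)\subseteq(M\wedge M')_{d+1}.
\]
This is a coset of the image of $M_{d+1}\oplus M'_{d+1}$. It is natural for unital maps
and for base change along maps of $E_2$-rings. For $(M,M')=(k,F)$ and $x\in N_d$, we set
$\phi(x)=\sigma(x)+\bar T_{d+1}$.

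\begin{lem}\label{phi}
The assignment $\phi$ induces an $R_*$-linear map $V\to A/\bar T$.
\end{lem}

\begin{proof}
The maps $\rho_*$ and $\partial$ are linear. Let $j\in J$ and $i\in I$, and lift them along
the connecting maps to $\bar\jmath\in\bar k_*$ and $\bar\imath\in\bar F_*$. The connecting
map of \eqref{rho} sends $\bar\jmath\wedge\bar\imath$ to an element $w$ with $\rho_*w=0$ and
$\partial w=\pm ji$. Thus $0\in\sigma(ji)$.
\end{proof}

We need explicit representatives. The fold map $R/x\cup_RR/x\to R/x$ is a retraction of
both inclusions, so its fibre is $\Sigma^{d+1}R$. Applying $\rho$ to the suitably signed
generator of this fibre gives a class $\alpha_x\in(R/x\wedge R/x)_{d+1}$, compatible with
base change, such that
\begin{equation}\label{alpha}
\alpha_x\in\sigma(x),\qquad(1\wedge\beta)\alpha_x=\pm\eta,\qquad
(\beta\wedge1)\alpha_x=\pm\eta.
\end{equation}
For $x\in N$ we choose unital maps $j_x\colon R/x\to k$ and $j'_x\colon R/x\to F$, and put
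\[
a_x=(j_x\wedge j'_x)\alpha_x\in\phi(x).
\]

\subsection{Brackets and squares}
We recall two operations on the homotopy of an $E_2$-ring; see \cite{law} for a general
account. Let $B$ be the free $E_2$-ring on classes $x$ and $y$ of degrees $d$ and $e$. Give
them the weights $(1,0)$ and $(0,1)$, and write $B^{i,j}$ for the summand of weight $(i,j)$.
The space of binary operations in the $E_2$-operad is a circle with the antipodal action.
Therefore
\[
B^{1,1}\simeq S^{d+e}\vee S^{d+e+1},\qquad
B^{2,0}\simeq\operatorname{cofibre}\bigl(1-(-1)^d\colon S^{2d}\to S^{2d}\bigr),
\]
with bottom cells $xy$ and $x^2$.

The group $\pi_{d+e+1}B^{1,1}$ is infinite cyclic modulo $hxy$. A representative of a
generator defines the \emph{Browder bracket} $\{x,y\}$. If $d$ is even, then
$\pi_{2d+1}B^{2,0}$ is infinite cyclic modulo $hx^2$, and a representative of a generator
defines $Qx$. The signs of these two generators will be fixed in Section \ref{test}.

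If $d$ is odd, then $\pi_{2d+1}(B^{2,0}/2)$ has order two modulo $hx^2$. A representative of
the non-zero element defines an operation $R_d\to(R/2)_{2d+1}$. When $2=0$ in $R_*$, we fix
a retraction $\varepsilon\colon R/2\to R$ and compose with it to obtain $Qx\in R_{2d+1}$.
For algebras over $H\F_2$, the class $Qx$ is the Dyer--Lashof operation $Q_1x$, modulo
multiples of $x^2$.

\begin{prop}\label{comm}
Let $x,y\in N$, $a\in\phi(x)$ and $b\in\phi(y)$.
\begin{enumerate}
\item[(i)] We have $[a,\bar T]\subseteq\bar T$. For $r\in R_*$ we have
$[a,r]=\pm\{x,r\}\cdot1$, with a sign depending only on $|x|$ and $|r|$.
\item[(ii)] We have $\{x,y\}\in N$ and $[a,b]\in\phi(\{x,y\})$.
\item[(iii)] If $x$ has even type, then $Qx\in N$ and $a^2\in\phi(Qx)$.
\end{enumerate}
\end{prop}

We first prove these formulas up to universal integer factors. The factors are then
determined from an example.

\begin{lem}\label{universal}
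For $x\in N$ we have $[a_x,\bar T]\subseteq\bar T$. Moreover, there are integers
$n_1,n_2,n_3$, depending only on the degrees involved, such that for all $R$, $k$ and $F$
\[
[a_x,r]=n_1\{x,r\}\cdot 1,\qquad[a_x,a_y]\in\phi(n_2\{x,y\}),\qquad a_x^2\in\phi(n_3Qx).
\]
In particular, the arguments of $\phi$ lie in $N$. In the last formula $x$ has even type,
and $n_3\in\{0,1\}$ if $|x|$ is odd.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $a=(j_x\wedge1)\alpha_x\in(k\wedge R/x)_*$ and $c\in k_*$. The products
$ac$ and $ca$ are defined in $(k\wedge R/x)_*$ by \eqref{star} and $\mu_k$. If
$(1\wedge\beta)a=s\eta$ with $s=\pm1$, the sign rule gives
\[
(1\wedge\beta)(ac)=sc,\qquad(1\wedge\beta)(ca)=(-1)^{|a||c|}sc.
\]
So $1\wedge\beta$ kills $[a,c]$, which therefore comes from $k_*$. Applying $1\wedge j'_x$
gives $[a_x,c]\in\bar T$. The same argument with $\beta\wedge1$ applies to elements of
$F_*$. Since $[a_x,-]$ is a derivation, it preserves $\bar T$.

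\emph{Step 2.} From now on we compute in weight-graded $B$-modules. Any two elements of
$R_*$ of degrees $d$ and $e$ define a map $B\to R$, along which the results can be
transported.

View $y$ as an element of $(B\wedge B)_*$ and consider
\[
\gamma=\alpha_x*y-(-1)^{(d+1)e}\,y*\alpha_x\in(B/x\wedge B/x)_{d+e+1}.
\]
As in Step 1, $1\wedge\beta$ kills $\gamma$. So $\gamma$ comes from $(B/x)^{1,1}$, which is
the cofibre of the split inclusion $xy\colon S^{d+e}\to B^{1,1}$. Hence $\gamma$ is the
image of $n_1\{x,y\}$ for some integer $n_1$. Sending $y$ to $r$ and applying
$j_x\wedge j'_x$ proves the first formula.

\emph{Step 3.} Let $X$ be the homotopy pushout of
\[
B/x\wedge B/y\longleftarrow B/x\cup_BB/y\lra B/y\wedge B/x.
\]
Both $\alpha_x*\alpha_y$ and $\alpha_y*\alpha_x$ have images in $(X\wedge X)_*$. There we form
\[
\gamma=\alpha_x*\alpha_y-(-1)^{(d+1)(e+1)}\alpha_y*\alpha_x.
\]
We claim that $\gamma$ vanishes in $\bar X\wedge\bar X$. The $B$-module $\bar X$ has cells
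$u$ and $v$ of weights $(1,0)$ and $(0,1)$ and degrees $d+1$ and $e+1$, and two cells of
weight $(1,1)$. Thus $(\bar X\wedge\bar X)^{1,1}$ is the wedge of two spheres $u\wedge v$ and
$v\wedge u$. It is unchanged by base change along the augmentation $B\to\Sph$, so we may
check the claim over $\Sph$. There the cells split off. Orienting them suitably, we have
\[
\alpha_x=u\wedge1-1\wedge u,\qquad\alpha_y=v\wedge1-1\wedge v.
\]
The image of $\alpha_x*\alpha_y$ in $\bar X\wedge\bar X$ is therefore
\begin{equation}\label{cross}
-\bigl(u\wedge v+(-1)^{|u||v|}v\wedge u\bigr).
\end{equation}
This expression is graded symmetric in $u$ and $v$, which proves the claim. By \eqref{rho},
$\gamma$ lies in $\sigma(z)$ for some $z\in\pi_{d+e+1}B^{1,1}$. Write
$z\equiv n_2\{x,y\}$ modulo $hxy$.

Now change base to $R$. The maps $\mu_k(j_x\wedge j_y)$ and $\mu_k(j_y\wedge j_x)$ both
restrict to $j_x$ on $R/x$ and to $j_y$ on $R/y$. Every graded map $R\to k$ extends over
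$R/x$, because $xk_*=0$. By the Mayer--Vietoris sequence, a map $R/x\cup_RR/y\to k$ is
therefore determined by its two restrictions. So our two maps glue to a unital map
$X\to k$. In the same way we obtain a unital map $X\to F$. Their smash product sends
$\gamma$ to $[a_x,a_y]$. Hence $z\in N$ and $[a_x,a_y]\in\sigma(z)$. Since $hxy\in IJ$,
Lemma \ref{phi} gives the second formula.

\emph{Step 4.} This time let $X$ be the homotopy pushout of
\[
B/x\wedge B/x\xleftarrow{\ \rho\ }B/x\cup_BB/x\xrightarrow{\text{fold}}B/x,
\]
and let $\gamma$ be the image of $\alpha_x*\alpha_x$ in $(X\wedge X)_*$. As in Step 3, after
base change to $R$ there are unital maps $X\to k$ and $X\to F$ which take $\gamma$ to
$a_x^2$. The spectrum $(\bar X\wedge\bar X)^{2,0}$ is a single sphere $u\wedge u$. By the
calculation of \eqref{cross}, the image of $\gamma$ in it is $-(1-(-1)^d)\,u\wedge u$.

If $d$ is even, this image is zero. Then $\gamma\in\sigma(z)$ with
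$z\in\pi_{2d+1}B^{2,0}$, and $z\equiv n_3Qx$ modulo $hx^2$.

If $d$ is odd, the image becomes zero after smashing with $\Sph/2$. So the reduction of
$\gamma$ is $\rho_*w$ for some $w\in((X\cup_BX)/2)_*$ of weight $(2,0)$, and
$\partial w\in\pi_{2d+1}(B^{2,0}/2)$. On $R$-modules, $1\wedge\varepsilon\colon M/2\to M$
is a natural transformation of exact functors which splits the reduction map. It commutes
with $\rho_*$ and $\partial$. Hence $a_x^2\in\sigma(z)$ for $z=\varepsilon\partial w$, and
$z\equiv n_3Qx$ modulo $hx^2$ with $n_3\in\{0,1\}$.

In both cases $hx^2\in IJ$, and the third formula follows.
\end{proof}

\subsection{A test case}\label{test}
Fix a prime $p$. Let $\HH=\F_p\langle u,v\rangle$ be the free associative algebra on
generators of degrees $d+1$ and $e+1$. It is a graded Hopf algebra in which $u$ and $v$ are
primitive. Take the finite-dimensional differential graded $\HH$-comodules, invert the
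quasi-isomorphisms, and pass to Ind-objects. The tensor product over $\F_p$ makes the
result a presentably monoidal stable $\infty$-category. Each finite-dimensional comodule has
a finite filtration whose quotients have trivial coaction. So the unit is a compact
generator, and we have constructed the modules over an $E_2$-ring $R$. The category is
$\F_p$-linear, so $p=h=0$ in $R_*$.

Every comodule is the union of its finite-dimensional subcomodules and so defines an
$R$-module. Short exact sequences give cofibre sequences, and comodule algebras give
$R$-rings. Homology is a monoidal functor from $\DR$ to graded comodules. In particular, a
homotopy class of an $R$-module determines a coinvariant in its homology. The only
coinvariants of $\HH$ are the scalars.

The spans of $\{1,u\}$ and $\{1,v\}$ are subcomodules of $\HH$. They have the form $R/x$ and
$R/y$, with $x\in R_d$ and $y\in R_e$. By construction, $\alpha_x$ is represented by the
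coinvariant $\pm(u\otimes1-1\otimes u)$, and similarly for $\alpha_y$.

\begin{proof}[Proof of Proposition \ref{comm}]
In the test case, take $k=F=\HH$. Passing to homology and applying the counit to the second
factor gives a ring homomorphism
\[
A\lra\HH\otimes\HH^\op\lra\HH.
\]
It sends $\bar T$ to the scalars, $a_x$ to $\pm u$ and $a_y$ to $\pm v$. Neither $[u,v]$ nor
$u^2$ is a scalar, so $[a_x,a_y]$ and $a_x^2$ do not lie in $\bar T$. By Lemma
\ref{universal}, $p$ divides neither $n_2$ nor $n_3$. For the assertion about $n_3$ we take
$p=2$ if $d$ is odd.

Next take $k=F=\F_p[u]\subseteq\HH$. Let $E\subseteq\HH$ be spanned by the words containing
$v$ at most once. Multiplication maps the exact sequence
\[
0\lra k\otimes k\lra k\otimes R/y\otimes k\lra k\otimes\F_pv\otimes k\lra0
\]
to $0\to k\to E\to E/k\to0$. Consequently $\mu(1\wedge y\wedge1)a_x$ is, up to sign, the
image of the coinvariant $[u,v]\in E/k$ under the connecting map. This image is non-zero,
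because $[u,v]$ does not lift to a coinvariant of $E$. So $\mu(a_xy)\neq0$. On the other
hand $\mu(ya_x)=0$, since $\mu a_x=0$. Thus $[a_x,y]\neq0$, and $p$ does not divide $n_1$.

As $p$ was arbitrary, all three integers are $\pm1$. We fix the signs in the definitions of
$\{x,y\}$ and $Qx$ so that $n_2=n_3=1$. This proves the proposition for $a=a_x$ and $b=a_y$.
Other representatives differ from these by elements $c\in\bar T$. The general case follows
from $[a_x,\bar T]\subseteq\bar T$, from $[c,r]=0$, and, for $x$ of even type, from
$(a_x+c)^2=a_x^2+[a_x,c]+c^2$.
\end{proof}

\subsection{The enveloping algebra}
The pairs $(x,a)$ with $x\in N$ and $a\in\phi(x)$ form an $R_*$-submodule $L$ of
$N[1]\oplus A$. It is an extension of $N[1]$ by $\bar T$. By Lemma \ref{phi} and
Proposition \ref{comm}, the following definition makes sense.

\begin{defn}\label{defU}
The \emph{twisted enveloping algebra} $U=U(k,F)$ is the graded ring generated by the ring
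$\bar T$ and by symbols $t(x,a)$ of degree $|a|$, for $(x,a)\in L$, subject to the
following relations:
\begin{enumerate}
\item $t$ is left $R_*$-linear, and $t(x,a)=a\in\bar T$ if $x\in IJ$;
\item $[t(x,a),t(y,b)]=t(\{x,y\},[a,b])$;
\item $t(x,a)^2=t(Qx,a^2)$ if $x$ has even type.
\end{enumerate}
We define $\Phi\colon U\to A$ to be the inclusion on $\bar T$ and to send $t(x,a)$ to $a$.
\end{defn}

Both $U$ and $\Phi$ are natural in $k$ and $F$. In terms of the generators $t_x=t(x,a_x)$,
relations (2) and (3) read
\[
[t_x,c]=D_x(c),\qquad[t_x,t_y]=t_{\{x,y\}}+b(x,y),\qquad t_x^2=t_{Qx}+q(x).
\]
Here $c$, $b(x,y)$ and $q(x)$ lie in $\bar T$, and $D_x$ is a derivation of $\bar T$ which
extends $\pm\{x,-\}$. The terms that are linear in $t$ depend only on $R$. The constants $b$
and $q$ take over the role of the characteristic form of \cite{jw}.

\begin{prop}\label{special}
\textup{(i)} Suppose that $R$, $k$ and $F$ are even and that $k_*$ and $F_*$ are
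commutative. Then $q(\sum c_i\otimes\bar x_i)=(\sum c_ia_{x_i})^2$ is a $\bar T$-valued
quadratic form on $\bar T\otimes_{R_*}V$, and $U=\Cl(\bar T\otimes_{R_*}V,q)$.

\textup{(ii)} Let $R$ be arbitrary and let $F=R/I$ be a quotient ring. Then $U(F,F)$ is
generated by $F_*$ and by elements $t_x$ which depend linearly on $\bar x\in I/I^2[1]$, with
defining relations
\begin{equation}\label{untwisted}
[t_x,r]=\pm\{x,r\},\qquad[t_x,t_y]=t_{\{x,y\}},\qquad
t_x^2=t_{Qx}\quad(x\text{ of even type}).
\end{equation}
\end{prop}

\begin{proof}
(i) Since $\bar T$ is even, $a_x$ is the only element of $\phi(x)$, and $D_x=0$. Since $R$
is even, $\{x,y\}=Qx=0$. The remaining relations present the Clifford algebra.

(ii) The map $\mu_*\colon A\to F_*$ is a retraction onto $\bar T=F_*$. Its kernel is a left
ideal, because $\mu(ab)=\pm\mu(\mu\wedge1)(1\wedge\mu b\wedge1)a$ by associativity; compare
the proof of \cite[Proposition 3.6]{ang}. Each coset $\phi(x)$ contains exactly one element
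of this left ideal. If we use these elements as representatives, all constant terms in the
linearity relations vanish, and so do $b$ and $q$.
\end{proof}

\section{The homology algebra}\label{homology}

\subsection{The main theorem and its consequences}
Let $S(V)$ be the free graded commutative $R_*$-algebra on $V$, divided by the squares
$\bar x^2$ for all $x\in N$ of even type. If $R$ is even, this is the exterior algebra
$\Lambda(V)$. The standard isomorphism $V\cong\Tor_1^{R_*}(R_*/J,R_*/I)$ is given by the
construction $\sigma$, carried out in the derived category of $R_*$. It induces an algebra
homomorphism
\[
\theta\colon T\otimes_{R_*}S(V)\lra\Tor^{R_*}(k_*,F_*^\op).
\]
Indeed, $\Tor^{R_*}(R_*/J,R_*/I)$ is graded commutative for the total degree, and its image
commutes with $T$. If $x$ has even type, then $\bar x$ comes from
$\Tor^{\Z[x]}(\Z,\Z)$ or from $\Tor^{\F_2[x]}(\F_2,\F_2)$, so its square is zero. The map
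$\theta$ depends only on the $R_*$-algebras $k_*$ and $F_*$.

\begin{defn}\label{defclean}
The pair $(k,F)$ is \emph{clean} if $\theta$ is bijective. The ideal $I$ is
\emph{quasi-regular} if the map $\theta$ for the algebras $(R_*/I,R_*/I)$ is an isomorphism
of flat $R_*/I$-modules. It is \emph{locally regular} if $I_{\mathfrak m}$ is generated by a
regular sequence of elements of $I$, for each maximal homogeneous ideal
$\mathfrak m\supseteq I$.
\end{defn}

For even $R$, quasi-regularity is Quillen's notion \cite{qui}. The Koszul complex shows
that locally regular ideals are quasi-regular.

\begin{lem}\label{clean}
Suppose that $F_*$ is flat over $R_*/I$. Then $(k,F)$ is clean in each of the following
cases:
\begin{enumerate}
\item[(i)] $I$ is quasi-regular and $Ik_*=0$;
\item[(ii)] $k_*$ is flat over $R_*/J$, and $I$ is generated by a regular sequence whose
members outside $J$ form a regular sequence on $R_*/J$.
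\end{enumerate}
\end{lem}

\begin{proof}
In case (i), flatness gives
\[
\Tor^{R_*}(k_*,F_*)\cong k_*\otimes_{R_*/I}\Tor^{R_*}(R_*/I,R_*/I)\otimes_{R_*/I}F_*
\cong T\otimes_{R_*}S(I/I^2[1]).
\]
This equals $T\otimes_{R_*}S(V)$, because $N=I$ and $JT=0$. In case (ii), flatness reduces
us to $k_*=R_*/J$ and $F_*=R_*/I$. By the Koszul complex, $\Tor$ is then the exterior
algebra over $R_*/(I+J)$ on those members of the sequence which lie in $J$.
\end{proof}

Filter $U$ by the number of symbols $t$ in a word.

\begin{thm}\label{main}
Let $R$ be an $E_2$-ring and let $(k,F)$ be a clean pair of $R$-rings. Then $T=\bar T$, and
\[
\Phi\colon U(k,F)\lra A(k,F)
\]
is an isomorphism of rings. Moreover $\gr U\cong T\otimes_{R_*}S(V)$.
\end{thm}

The proof is given in Section \ref{mainproof}. Combining the theorem with Proposition
\ref{special} gives the following two statements.

\begin{cor}\label{clifford}
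Let $R$ be an even $E_2$-ring and let $(k,F)$ be a clean pair of even $R$-rings with
commutative coefficients. Then there is a natural isomorphism
\[
A(k,F)\cong\Cl\bigl(T\otimes_{R_*}((I\cap J)/IJ)[1],\,q\bigr).
\]
\end{cor}

\begin{cor}\label{self}
Let $R$ be any $E_2$-ring and let $F=R/I$ be a quotient ring with $I$ quasi-regular. Then
$A(F,F)$ is the restricted enveloping algebra of $I/I^2[1]$ presented by
\eqref{untwisted}. Up to isomorphism, it does not depend on the product of $F$.
\end{cor}

\begin{rem}
In the situation of \cite{jw}, apply Corollary \ref{clifford} to $(k,F^\op)$ and use Remark
\ref{compare}. By \eqref{alpha}, the class $a_x$ agrees up to sign with the value of the
characteristic homomorphism of \cite{jw} on $\bar x$. So $q$ is the form in \eqref{jwmap},
and we recover \cite[Theorem 3.1]{jw}.

For a clean pair of quotient rings over an arbitrary $R$, the map $V\to A/T$ is injective by
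Theorem \ref{main}. So $[a_x,a_y]$ is a scalar if and only if $\{x,y\}\in IJ$. For $x$ of
even type, $a_x^2$ is a scalar if and only if $Qx\in IJ$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
We need a K\"unneth filtration which respects the product \eqref{star}. For commutative $R$,
multiplicativity of the K\"unneth spectral sequence is treated in \cite{til}. In our setting
it follows from the standard construction by Whitehead towers, which we recall.

Call a filtered spectrum $\cdots\to Y^{w+1}\to Y^w\to\cdots$ \emph{connective} if each $Y^w$
is $w$-connective. Connective filtered spectra are closed under colimits and under Day
convolution. On them, the colimit functor is symmetric monoidal, and its right adjoint $\nu$
is given by $(\nu M)^w=\tau_{\geq w}M$. Hence $\nu R$ is a filtered $E_2$-ring, and $\nu$ is
a lax monoidal functor from $R$-modules to $\nu R$-modules. In particular, $\nu k$ and
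$\nu F$ are monoids in the homotopy category of $\nu R$-modules. Put
\[
Y=\nu k\wedge_{\nu R}\nu F,\qquad\tilde A_{n,s}=\pi_n(Y^{n-s}).
\]
Formula \eqref{star} makes $\tilde A$ a bigraded ring. Since $Y$ is connective,
$\tilde A_{n,s}=0$ for $s<0$.

The colimit functor is monoidal. It gives a multiplicative map $\tilde A\to A$ and
identifies $A_n$ with the colimit over $s$ of the groups $\tilde A_{n,s}$.

The associated graded functor is monoidal too. The graded spectrum $\gr\nu R$ has its part of
weight $w$ concentrated in degree $w$. So it lies in the heart of the diagonal
$t$-structure, which is the category of graded abelian groups with the Koszul sign rule.
Its $E_2$-structure is therefore the one determined by the graded commutative ring $R_*$,
and its modules form the derived category of graded $R_*$-modules. The monoids $\gr\nu k$
and $\gr\nu F$ are the algebras $k_*$ and $F_*$. By the argument of Remark \ref{compare}, we
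obtain a ring homomorphism $g\colon\tilde A\to\Tor^{R_*}(k_*,F_*^\op)$. It fits into exact
sequences
\begin{equation}\label{les}
\tilde A_{n,s-1}\lra\tilde A_{n,s}\xrightarrow{g}\Tor_{s,n-s}\lra
\tilde A_{n-1,s-2}\lra\tilde A_{n-1,s-1}.
\end{equation}
In particular $\tilde A_{*,0}=T$.

An element $x\in N_d$ defines a class $\tilde x\in\pi_d(\nu R)^d$, which vanishes in $\nu k$
and in $\nu F$. Carrying out the construction $\sigma$ in $\nu R$-modules gives a non-empty
subset $\sigma(\tilde x)\subseteq\tilde A_{d+1,1}$. By naturality, its elements map into
$\phi(x)$ in $A$, and $g$ sends them to $\theta(1\otimes\bar x)$.

Since $\theta$ is onto and $g$ is multiplicative, $g$ is onto. By \eqref{les}, all maps
$\tilde A_{n,s-1}\to\tilde A_{n,s}$ are then injective. So the groups $\tilde A_{*,s}$ form
an exhaustive multiplicative filtration of $A$, which starts with $\tilde A_{*,0}=T=\bar T$.
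Its associated graded ring is $\Tor^{R_*}(k_*,F_*^\op)$. The map $\Phi$ preserves the
filtrations.

Now consider $\gr U$. By relation (1) of Definition \ref{defU}, the class of $t(x,a)$ in
$\gr_1U$ depends only on $\bar x\in V$, and it does so linearly. By (2), these classes commute
with each other in the graded sense. Taking $y=0$ in (2) shows that they commute with $T$.
By (3), their squares vanish for $x$ of even type. So we have a surjection
$T\otimes_{R_*}S(V)\to\gr U$, and the composite
\[
T\otimes_{R_*}S(V)\lra\gr U\xrightarrow{\gr\Phi}\gr A=\Tor^{R_*}(k_*,F_*^\op)
\]
is $\theta$. As $\theta$ is bijective, so are both maps. Both filtrations are exhaustive and
bounded below, so $\Phi$ is bijective. \qed

\section{The converse}\label{converse}

\subsection{Statement of the results}
We say that $R$ is \emph{connective of finite type} if it is connective, $R_0$ is
Noetherian, and every $R_n$ is a finitely generated $R_0$-module. Examples are $MU$ and $BP$.

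\begin{thm}\label{iff}
Let $R$ be an even $E_2$-ring. Assume that $R_*$ is Noetherian or that $R$ is connective of
finite type. For a quotient ring $F=R/I$, the following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is locally regular;
\item[(b)] $\Phi\colon U(k,F)\to A(k,F)$ is bijective for every $R$-ring $k$ with $Ik_*=0$;
\item[(c)] $\Phi$ is bijective for $k=F$, and $I/I^2$ is flat over $F_*$.
\end{enumerate}
\end{thm}

The main step does not require evenness.

\begin{prop}\label{basis}
Let $F=R/I$ and $k=R/J$ be quotient rings of an $E_2$-ring, with $I\subseteq J$. Assume one
of the following:
\begin{enumerate}
\item $R_*$ is Noetherian, and $k=F$ as unital modules;
\item $R$ is connective of finite type;
\item $R$ is even, and $R_*$ is Noetherian and regular.
\end{enumerate}
Let $\mathfrak m\supseteq J$ be a maximal homogeneous ideal. Let $x_1,x_2,\ldots\in I$ be
elements of even type which generate $I_{\mathfrak m}$ minimally. Suppose that the monomials
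\[
a_{x_{i_1}}\cdots a_{x_{i_s}},\qquad i_1>\cdots>i_s,\quad s\geq0,
\]
form a basis of $A_{\mathfrak m}$ as a left $(k_*)_{\mathfrak m}$-module. Then
$(x_1,x_2,\ldots)$ is a regular sequence in $(R_*)_{\mathfrak m}$.
\end{prop}

It also yields a converse for a single admissible pair. Note that $\bar T=k_*$ for such a
pair, because a unital map $\pi\colon F\to k$ gives the retraction $\mu_k(1\wedge\pi)$.

\begin{cor}\label{single}
Let $R$ be even and let $(F,k,\pi)$ be an admissible pair satisfying \textup{(1)},
\textup{(2)} or \textup{(3)}. Assume that $k_*\otimes_{R_*}I$ is flat over $k_*$, as is
automatic when $k_*$ is a graded field. Then
\[
\Phi\colon\Cl(k_*\otimes_{F_*}I/I^2[1],q)\lra A(k,F)
\]
is bijective if and only if $I_{\mathfrak m}$ is generated by a regular sequence for every
maximal homogeneous ideal $\mathfrak m\supseteq J$.
\end{cor}

We do not know whether Corollary \ref{single} holds for all admissible pairs when $R_*$ is
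only assumed to be Noetherian.

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{basis}]
The modules whose homotopy vanishes at $\mathfrak m$ form a localizing subcategory. It is a
two-sided tensor ideal, because $R$ generates. So localization at $\mathfrak m$ is base
change along a map of $E_2$-rings, and we may assume that $R_*$ is graded local. The sequence
$(x_i)$ is finite in cases (1) and (3). In case (2) it has finitely many members in each
degree.

\emph{Step 1: comparison with the Koszul module.} Put
\[
K(n)=R/x_1\wedge\cdots\wedge R/x_n,\qquad K=\hocolim_nK(n).
\]
Multiplying the maps $j'_{x_i}$ gives compatible unital maps $K(n)\to F$, and hence a map
$f\colon K\to F$. We claim that $k\wedge f$ is an equivalence.

By \eqref{alpha}, the left $k_*$-module $(k\wedge R/x_i)_*$ is free on $1$ and
$a_i=(j_{x_i}\wedge1)\alpha_{x_i}$. Suppose that $(b_l)$ is a basis of
$(k\wedge K(n-1))_*$. Then the maps $(\mu_k\wedge1)(1\wedge b_l)$ exhibit $k\wedge K(n-1)$
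as a wedge of suspensions of $k$. Smashing on the right with $R/x_n$, we find that the
elements $b_l$ and $(\mu_k\wedge1)(a_n*b_l)$ form a basis of $(k\wedge K(n))_*$. By
induction, the decreasing monomials in the $a_i$ form a basis of $(k\wedge K)_*$. The map
$k\wedge f$ takes this basis to the given basis of $A$, which proves the claim.

\emph{Step 2: there is a unital module $M$ with a unital equivalence $M\wedge K\simeq F$.}
Let $Z$ be the cofibre of $f$, so that $k\wedge Z=0$.

In case (2), $Z$ is connective and its homotopy groups are finitely generated over the
local ring $R_0$. If $Z_n$ were the lowest non-zero one, then
$(k\wedge Z)_n=k_0\otimes_{R_0}Z_n$ would be non-zero by Nakayama's lemma. So $Z=0$, and we
take $M=R$.

In case (3), let $\kappa$ be the Koszul quotient of $R$ by a regular system of parameters.
Every Koszul quotient of an even $E_2$-ring admits the structure of an $R$-ring
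\cite[Theorem 1]{hw}, and $\kappa_*$ is a graded field. By Nakayama's lemma, $\kappa\wedge-$
kills no non-zero module with finitely generated homotopy. So $\kappa\wedge k$ is a non-empty
wedge of suspensions of $\kappa$. It follows that $\kappa\wedge Z=0$, and hence that $Z=0$.
Again we take $M=R$.

In case (1), let $M$ be the Bousfield localization of $R$ with respect to $k\wedge-$. The
module $M\wedge K(n)$ is the cofibre of a self-map of $M\wedge K(n-1)$, so all these modules
are local. The module $F=k$ is local too, because any map $W\to k$ factors through
$k\wedge W$. Thus $K\to M\wedge K$ and $f$ are both localizations of $K$, and
$M\wedge K\simeq F$ under $K$.

\emph{Step 3: the sequence is regular on $M_*$.} Put $M(n)=M\wedge K(n)$, and let $G(n)$ be
the cokernel of $M_*\to M(n)_*$. The cofibre sequence for $x_n$ gives an exact sequence
\begin{equation}\label{cok}
0\lra G(n-1)/x_nG(n-1)\lra G(n)\lra\ker\bigl(x_n\text{ on }M(n-1)_*\bigr)\lra0,
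\end{equation}
where the last map shifts degrees. We claim that all $G(n)$ vanish.

In case (2), suppose that some $G(n)$ is non-zero, and let $t$ be its lowest degree. By
\eqref{cok} and Nakayama's lemma, every later $G(n')$ is non-zero in some degree $\leq t$.
This is impossible, since $K(n')_*\to F_*$ is bijective in these degrees for large $n'$.

In cases (1) and (3), let $m$ be the length of the sequence. Step 2 gives $G(m)=0$. By
descending induction and \eqref{cok}, it suffices to show that $G=G(n-1)$ vanishes if
$G=x_nG$. In case (3) this is Nakayama's lemma. In case (1), the telescope $R[x_n^{-1}]$ is
killed by $k\wedge-$. Hence, for every local module $W$, the tower given by multiplication
by $x_n$ on $W_*$ has vanishing $\lim$ and $\lim^1$. This applies to $M$ and to $M(n-1)$.
Since $\lim^1$ is right exact, it also vanishes for the image of $M_*$ in $M(n-1)_*$. So
$\lim(G,x_n)$ is a quotient of $\lim(M(n-1)_*,x_n)=0$. The tower $(G,x_n)$ consists of
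surjections, and therefore $G=0$.

This proves the claim. By \eqref{cok}, each $x_n$ is injective on $M(n-1)_*$. So the
sequence is regular on $M_*$, and $M(n)_*=M_*/(x_1,\ldots,x_n)M_*$. In cases (2) and (3) we
have $M=R$, and the proof is complete.

\emph{Step 4: from $M_*$ to $R_*$ in case \textup{(1)}.} We use \cite[Theorems 16.2 and
16.3]{mat}, for modules over the polynomial ring $\Z[x_1,\ldots,x_m]$. They say that if the
sequence is regular on a module $W$, then
\[
(W/IW)[X_1,\ldots,X_m]\lra\gr_IW
\]
is bijective, and that the converse holds if all the modules $W/(x_1,\ldots,x_i)W$ are
$I$-adically separated. By Steps 2 and 3, the unit induces $R_*/I\cong M_*/IM_*$. So the
composite
\[
F_*[X_1,\ldots,X_m]\lra\gr_IR_*\lra\gr_IM_*
\]
is bijective. The first map is onto, hence bijective as well. The separation condition
holds for $W=R_*$ by Krull's intersection theorem. So the sequence is regular on $R_*$.
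\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
If each $I_{\mathfrak m}$ is generated by a regular sequence, then $\theta$ is bijective at
every maximal homogeneous ideal of $k_*$. So the pair is clean, and Theorem \ref{main}
applies.

Conversely, the flat module $(k_*\otimes I)_{\mathfrak m}$ is finitely generated, or bounded
below and finitely generated in each degree. By Nakayama's lemma it is free on the images of
a minimal generating set of $I_{\mathfrak m}$. The Clifford algebra of a free module has the
ordered square-free monomials as a basis \cite[\S9.3]{bou}. So Proposition \ref{basis}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Lemma \ref{clean}(i) and Theorem \ref{main} show that (a) implies (b). Corollary
\ref{single} shows that (c) implies (a).

Assume (b), and put $A=A(F,F)$. By Proposition \ref{special}(ii),
$A\cong\Lambda_{F_*}(I/I^2[1])$. In particular, $R_*$ is central in $A$, and it suffices to
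prove that $A$ is flat over $F_*$. We check the equational criterion. Let
\[
\sum_ir_i\xi_i=0,\qquad r_i\in R_*,\quad\xi_i\in A,
\]
be a finite homogeneous relation. Let $Y$ be the fibre of
$(r_i)\colon\bigvee_i\Sigma^{|r_i|}R\to R$. It has projections $p_i\colon Y\to R$ of even
degree, and $\sum r_ip_i=0$. By exactness there is an element $\xi\in(Y\wedge F\wedge F)_*$
with $(p_i\wedge1\wedge1)\xi=\xi_i$ for all $i$.

The module $W=F\wedge Y\wedge F$ is an $F$-bimodule in $\DR$. Let $k=F\vee W$ be the trivial
square-zero extension. It receives a ring map from $F$, so $Ik_*=0$. By (b), the ring
$A(k,F)$ is spanned by products of an element of $k_*$ with a word in the classes $a_x$.
These classes can be taken from $A$. Passing to the summand $(W\wedge F)_*$, we can
therefore write
\[
\eta\wedge\xi=\sum_jw_jb_j,\qquad w_j\in W_*,\quad b_j\in A.
\]
Put $w_{ij}=(1\wedge p_i\wedge1)w_j\in A$ and $c_{ij}=\mu w_{ij}\in F_*$. The map
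$\mu(1\wedge p_i\wedge1)\colon W\to F$ is right $F$-linear. Smashing it with $F$ and applying
the result to the last equation gives
\[
\xi_i=\sum_jc_{ij}b_j.
\]
By \eqref{star}, we also have
$\sum_iw_{ij}r_i=(1\wedge\sum_ir_ip_i\wedge1)w_j=0$. Since $R_*$ is central in $A$, this
gives $\sum_ir_iw_{ij}=0$, and hence $\sum_ir_ic_{ij}=0$ for each $j$. So $A$ is flat, and
(c) holds.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{exmp}
Flatness cannot be dropped from Theorem \ref{iff}(c). Let $R=H\Q[x,y]$, with $x$ and $y$ in
degree zero. Let $I=(x^2,xy)$ and $F=H(R_0/I)$. Then $F_*$ has a free resolution with
generators $1,e_1,e_2,f$, where
\[
de_1=x^2,\qquad de_2=xy,\qquad df=xe_2-ye_1.
\]
It is a differential graded algebra with $e_1e_2=xf$. The group $\Tor_2(F_*,F_*)$ is
$\Q\cdot xf$, and $\Lambda^2(I/I^2)$ is $\Q\cdot e_1\wedge e_2$. Both sides of $\theta$
vanish in higher degrees. So $(F,F)$ is clean and $\Phi$ is bijective. But at the origin, $I$
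has height one and needs two generators.
\end{exmp}

\begin{prop}\label{nocriterion}
There are even connective $E_\infty$-rings $R$ and $R'$ with $R_*=R'_*$, both having
$F=H\Q$ as a quotient ring by the same ideal $I$, such that conditions \textup{(b)} and
\textup{(c)} of Theorem \ref{iff} hold over $R$ and fail over $R'$.
\end{prop}

\begin{proof}
Let $O=\Q[t^\lambda:\lambda\in\Q_{\geq0}]$, in degree zero, and let $E=O[t^{-1}]/O$. The
kernel of the augmentation $O\to\Q$, $t^\lambda\mapsto0$ for $\lambda>0$, is flat and
idempotent. Hence $\Q\otimes^L_O\Q\simeq\Q$. Also $\Q\otimes_O^LO[t^{-1}]=0$, so the
connecting map $\delta\colon E\to\Sigma O$ becomes an equivalence after applying
$\Q\otimes^L_O-$.

Put $P=O^{\otimes4}$, the tensor product being over $\Q$. Define $P$-module spectra
\begin{align*}
M&=\operatorname{fibre}\bigl(\delta^{\otimes3}\otimes1\colon
E^{\otimes4}\lra\Sigma^3(O^{\otimes3}\otimes E)\bigr),\\
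M'&=E^{\otimes4}\vee\Sigma^2(O^{\otimes3}\otimes E).
\end{align*}
They have the same homotopy modules, which lie in degrees $0$ and $2$. However,
\[
\Q\otimes_P^LM=0,\qquad\Q\otimes^L_PM'\simeq\Sigma^4\Q\vee\Sigma^3\Q.
\]
Let $R=P\vee M$ and $R'=P\vee M'$ be the trivial square-zero extensions, and let $I$ be the
kernel of $R_*=R'_*\to\Q$. The augmentation ideal of $P$ is idempotent and $tE=E$, so
$I=I^2$. Hence $U(k,F)=\bar T$ whenever $Ik_*=0$.

Over $R$ we have $F\simeq R\otimes_P^L\Q$, so $k\wedge_RF\simeq k\otimes_P^L\Q$. If
$Ik_*=0$, then $k_*$ is a sum of shifted copies of the $P$-module $\Q$. Since
$\Q\otimes_P^L\Q\simeq\Q$, the K\"unneth spectral sequence shows that $k\to k\wedge_RF$ is an
equivalence. So (b) and (c) hold.

Over $R'$, consider the map $R'\otimes_P^L\Q\to F$. The lowest homotopy group of its cofibre
is $\Q$, in degree $4$, and this remains true after applying $F\wedge_{R'}-$. That functor
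takes the source to $\Q\otimes_P^L\Q\simeq\Q$. Hence $A(F,F)_4\cong\Q$, whereas $U(F,F)=\Q$
lies in degree zero.
\end{proof}

\section{Examples}\label{examples}

\subsection{Morava $K$-theories over $BP$}
The spectrum $BP$ is an $E_4$-ring \cite{bm}. At the prime $2$ it has no
$E_\infty$-structure \cite{law2}. The ring $K(n)_*$ of the $n$-th Morava $K$-theory is flat
over $BP_*/(v_i:i\neq n)$, where $v_0=p$. By Corollary \ref{clifford}, for any two
$BP$-products on $K(n)$ the homology algebra is a Clifford algebra over $K(n)_*$ on the
classes $a_{v_i}$, $i\neq n$.

For $m\neq n$, the connective theories $k(m)$ and $k(n)$ do not form an admissible pair in
either order. They do form a clean pair, by Lemma \ref{clean}(ii). Here $T=\F_p$, so $q$
vanishes for degree reasons, and
\[
A(k(m),k(n))\cong\Lambda_{\F_p}(a_{v_i}:i\neq m,n).
\]

\subsection{Artin--Schreier algebras}
Let $\kappa$ be a field of characteristic two and let $R=C^*(BC_2;\kappa)$. Then
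$R_*=\kappa[x]$ with $|x|=-1$, and $Qx=\mathrm{Sq}^0x=x$. As in Section \ref{test},
finite-dimensional $\kappa$-algebras with an action of $C_2$ define $R$-rings. For
$c\in\kappa$, let $F_c=\kappa[s]/(s^2+s+c)$, with the action $s\mapsto s+1$. This is the
regular representation, so $F_c$ is the regular quotient $R/x$ with a product depending on
$c$. With $a=s\otimes1+1\otimes s$, we find
\[
A(F_c,F_{c'})=(F_c\otimes F_{c'})^{C_2}=\kappa[a]/(a^2+a+c+c').
\]
Both terms of the relation $t_x^2=t_{Qx}+q(x)$ occur here. For $\kappa=\F_2$ we obtain
$A(F_0,F_0)=\F_2\times\F_2$ and $A(F_0,F_1)=\F_4$. Neither is a Clifford algebra over $\F_2$,
although $R$ is an $E_\infty$-ring and $R_*$ is a domain.

\subsection{Two known computations}
Let $R=H\F_2\wedge_{\Sph}H\F_2$ and $F=H\F_2$. Then $I$ is generated by the regular sequence
$(\zeta_1,\zeta_2,\ldots)$, and Steinberger's calculation gives $Q\zeta_i\equiv\zeta_{i+1}$
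modulo $I^2$ \cite[Chapter III]{bmms}. By Corollary \ref{self}, $A(F,F)$ is commutative with
defining relations $a_{\zeta_i}^2=a_{\zeta_{i+1}}$. So it is a polynomial ring on one class of
degree two. This is B\"okstedt's description of $THH_*(\F_2)$.

Finally, let $R$ be the Hochschild cochain complex of $\Q[t]$, and let $F=\Q[t]$, viewed as an
algebra over its centre $R$. Then $R_*=\Q[t]\otimes\Lambda(\xi)$, with $|\xi|=-1$ and
$\{\xi,t\}=\pm1$. The ideal $I=(\xi)$ has square zero. It is nevertheless quasi-regular,
because $\Tor^{R_*}(F_*,F_*)=\Q[t][\bar\xi]$. Corollary \ref{self} identifies $A(F,F)$ with the
Weyl algebra $\Q\langle t,a\rangle/(at-ta\mp1)$, in accordance with \cite{hab}.

\begin{thebibliography}{99}

\bibitem{ang} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of
$A_\infty$ ring spectra}, Geom. Topol. 12 (2008), 987--1032.

\bibitem{bl} A. Baker and A. Lazarev, \emph{On the Adams spectral sequence for
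$R$-modules}, Algebr. Geom. Topol. 1 (2001), 173--199.

\bibitem{bg} V. Baranovsky and V. Ginzburg, \emph{Gerstenhaber--Batalin--Vilkoviski
structures on coisotropic intersections}, arXiv:0907.0037.

\bibitem{bm} M. Basterra and M. A. Mandell, \emph{The multiplication on $BP$}, J. Topol. 6
(2013), 285--310.

\bibitem{bou} N. Bourbaki, \emph{Alg\`ebre, Chapitre IX}, Hermann, 1959.

\bibitem{bro} W. Browder, \emph{Homology operations and loop spaces}, Illinois J. Math. 4
(1960), 347--357.

\bibitem{bmms} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger,
\emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176,
Springer, 1986.

\bibitem{ekmm} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, \emph{Rings, modules,
and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem{hab} M. Hablicsek, \emph{Derived intersections over the Hochschild cochain
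complex}, arXiv:1608.06965.

\bibitem{hw} J. Hahn and D. Wilson, \emph{Quotients of even rings}, arXiv:1809.04723.

\bibitem{hl} M. Hopkins and J. Lurie, \emph{On Brauer groups of Lubin--Tate spectra I},
preprint.

\bibitem{jw} A. Jeanneret and S. W\"uthrich, \emph{Clifford algebras from quotient ring
spectra}, arXiv:1004.0954.

\bibitem{jw2} A. Jeanneret and S. W\"uthrich, \emph{Quadratic forms classify products on
quotient ring spectra}, arXiv:1004.0964.

\bibitem{law} T. Lawson, \emph{$E_n$ ring spectra and Dyer--Lashof operations},
arXiv:2002.03889.

\bibitem{law2} T. Lawson, \emph{Secondary power operations and the Brown--Peterson spectrum
at the prime $2$}, Ann. of Math. 188 (2018), 513--576.

\bibitem{laz} A. Lazarev, \emph{Towers of $MU$-algebras and the generalized Hopkins--Miller
theorem}, Proc. London Math. Soc. 87 (2003), 498--522.

\bibitem{ha} J. Lurie, \emph{Higher algebra}, 2017.

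\bibitem{mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{ni} X. Ni, \emph{The bracket in the bar spectral sequence for an iterated loop
space}, arXiv:1908.09233.

\bibitem{qui} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos.
Pure Math. XVII, Amer. Math. Soc., 1970, 65--87.

\bibitem{rin} G. S. Rinehart, \emph{Differential forms on general commutative algebras},
Trans. Amer. Math. Soc. 108 (1963), 195--222.

\bibitem{saf} P. Safronov, \emph{Poisson reduction as a coisotropic intersection},
arXiv:1509.08081.

\bibitem{sri} R. Sridharan, \emph{Filtered algebras and representations of Lie algebras},
Trans. Amer. Math. Soc. 100 (1961), 530--550.

\bibitem{str} N. P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. 351
(1999), 2569--2606.

\bibitem{til} S. Tilson, \emph{Power operations in the K\"unneth spectral sequence and
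commutative $H\F_p$-algebras}, arXiv:1602.06736.

\end{thebibliography}

\end{document}
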